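\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[A short proof of Lobb's theorem]{A short proof of Lobb's theorem on the Kanenobu knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb showed that Khovanov-Rozansky homology is constant on infinite families of
Kanenobu knots, by finding how it changes when the ribbon of a one-ribbon knot
is twisted.  We derive both results from the definition of the complex at a
single crossing and the homology of the unlink.  One argument covers the
reduced, unreduced and equivariant theories, and it uses no concordance
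invariants, cobordism maps or simplified twist complexes.
\end{abstract}

\maketitle

\section{Context and results}

This section states Lobb's theorems \cite{L} and compares the present proof with
earlier arguments.  The proof occupies Section \ref{proofs}, and Section
\ref{extension} applies it to some further knots.

Fix $n \geq 2$.  Throughout, $H_n$ is any one of three versions of $sl(n)$
homology \cite{KR1,Kras2}: unreduced, reduced, or equivariant with potential
\[ w(x) = x^{n+1} - (n+1)ax, \qquad \deg x = 2, \quad \deg a = 2n. \]
Its values are finitely generated bigraded modules, over $\C$ in the first two
cases and over $\C[a]$ in the third.  The symbol $[i]$ raises homological degree
by $i$, and $\{j\}$ raises quantum degree by $j$.  Reduced HOMFLY homology
\cite{KR2}, graded as in \cite{Ras2}, is denoted $\ol{H}^{i,j,k}$.  The unknot
is $U$.

\subsection{The Kanenobu knots}

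\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\node (o) at (0,0) {$v_0$};
\node (a) at (-1.5,1) {$v_1$};
\node (b) at (-1.5,-1) {$v_2$};
\node (c) at (1.5,-1) {$v_3$};
\node (d) at (1.5,1) {$v_4$};
\draw (a) -- node[left] {$p$} (b);
\draw (b) -- node[below] {$-1$} (c);
\draw (c) -- node[right] {$q$} (d);
\draw (d) -- node[above] {$1$} (a);
\draw (o) -- node[fill=white] {$1$} (a);
\draw (o) -- node[fill=white] {$-1$} (b);
\draw (o) -- node[fill=white] {$-2$} (c);
\draw (o) -- node[fill=white] {$2$} (d);
\end{tikzpicture}
\caption{A checkerboard graph of $K(p,q)$, as in \cite{GW}.  The label $m$
stands for $|m|$ parallel edges with the sign of $m$, that is, for a band with
$m$ half-twists.}
\label{graph}
\end{figure}

Kanenobu's knots $K(p,q)$, for $p,q \in \Z$, are specified in Figure
\ref{graph}.  They have the symmetry
\begin{equation}\label{symmetry}
K(p,q) = K(q,p),
\end{equation}
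and for even $p$ and $q$ the knot determines the unordered pair $\{p,q\}$
\cite{Kan1,Kan2}.  The next two statements therefore give infinitely many
distinct knots with the same homologies.

\begin{theorem}[Lobb \cite{L}]\label{kanethm}
If $p+q = r+s$ and $pq \equiv rs \pmod 2$, then
\[ H_n(K(p,q)) \cong H_n(K(r,s)). \]
\end{theorem}

\begin{corollary}[Lobb \cite{L}]\label{kanecor}
Under the same hypotheses, $\ol{H}(K(p,q)) \cong \ol{H}(K(r,s))$.
\end{corollary}

\subsection{Ribbon knots with one ribbon}

Join the components of a $2$-component unlink by an arbitrary band, and let
$K_p$ be the knot obtained after adding $p$ half-twists to the band.  As in
\cite{L}, a half-twist counts positively if the complex of its crossing lies in
homological degrees $0$ and $1$.

\begin{theorem}[Lobb \cite{L}]\label{ribbonthm}
There are bigraded modules $M_p$ such that, for every $p \in \Z$,
\[ H_n(K_p) \cong H_n(U) \oplus M_p
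\qquad \text{and} \qquad M_{p+2} \cong M_p[2]\{-2n\}. \]
\end{theorem}

\begin{corollary}[Lobb \cite{L}]\label{ribboncor}
There are trigraded vector spaces $\ol{M}_p$ such that, for every $p \in \Z$,
\[ \ol{H}(K_p) \cong \ol{H}(U) \oplus \ol{M}_p
\qquad \text{and} \qquad
\ol{M}_{p+2}^{\,i,j-2,k+2} \cong \ol{M}_p^{\,i,j,k}. \]
\end{corollary}

The idea of our proof is as follows.  By definition, the complexes of $K_{p+2}$
and $K_p$ are the cones of two maps running in opposite directions between the
complexes of an unlink and of a singular knot.  On the homology of the unlink
the composite is multiplication by $x-y$, while the homology of the singular
knot is annihilated by $(x^n-y^n)/(x-y)$.  These two facts force both cones to
split.

\subsection{Earlier work}

Lobb's proof of Theorem \ref{ribbonthm} starts from Krasner's simplified complex
for a full twist \cite{Kras1}, extended to the equivariant theory in \cite{L2}.
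To determine the maps in the resulting exact sequence it uses Gornik's
computation of deformed homology \cite{G}, the description of its quantum
filtration by one integer $s_n$ \cite{L3}, and the vanishing of $s_n$ on slice
knots.  None of these is needed here.  The deduction of the other three
statements from Theorem \ref{ribbonthm} is Lobb's, and is included for
completeness.

For Khovanov homology, results of this kind are due to Watson \cite{Wat} and to
Hedden and Watson \cite{HW}.  Wang \cite{Wang1,Wang2} treats band sums of
arbitrary split links, using the maps induced by ribbon concordances.

The two skein sequences that we use appear in Rasmussen's paper \cite{Ras1}, as
does the non-equivariant form of Proposition \ref{wide} for the theta graph.
The closest precedent for our argument is Wang's \cite[Proposition 1.6]{Wang2}.
He shows with skein exact triangles that if the reduced homology of a link is
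free over the truncated polynomial ring of a second basepoint, then the total
dimension of the reduced homology of a band surgery is unchanged by full twists.
The idea of playing this freeness against the skein sequences is thus his, and
the reduced case below should be seen as a graded form of his proposition.  We
add a formulation that covers all three theories at once, and an explicit
splitting.  The splitting is needed over $\C[a]$, where dimensions do not
determine a module.

\section{Proofs}\label{proofs}

We first reduce everything to Theorem \ref{ribbonthm}, whose proof comes last.

\begin{proof}[Proof of Corollaries \ref{kanecor} and \ref{ribboncor}]
Put
\[ P_K(\alpha,z,t) = \sum_{i,j,k} z^i \alpha^j t^{(k-j)/2}
\dim \ol{H}^{i,j,k}(K). \]
By \cite[Theorem 1]{Ras2}, for each knot $K$ and all large $n$, the reduced
$sl(n)$ homology of $K$ has Poincar\'e polynomial $P_K(z^n,z,t)$.  The
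substitution $\alpha = z^n$ keeps any given finite set of monomials distinct
once $n$ is large.  Hence Theorem \ref{kanethm} gives
$P_{K(p,q)} = P_{K(r,s)}$.  Likewise Theorem \ref{ribbonthm} shows that
$P_{K_p}-1$ has non-negative coefficients and that
$P_{K_{p+2}}-1 = t^2\alpha^{-2}(P_{K_p}-1)$.
\end{proof}

A finitely generated bigraded module over $\C$ or $\C[a]$ is a direct sum of
cyclic modules, uniquely up to isomorphism and order.  We may therefore cancel
common summands.  In particular $M_p$ is determined by $H_n(K_p)$.

\begin{proof}[Proof of Theorem \ref{kanethm} assuming Theorem \ref{ribbonthm}]
Cutting the band labelled $p$ in Figure \ref{graph} merges $v_1$ with $v_2$.
Reidemeister moves then remove, in turn, the spokes labelled $\pm 1$, the rim
edges labelled $\pm 1$, the edges labelled $q$ (now loops), and the spokes
labelled $\pm 2$.  What remains is the $2$-component unlink.  The same happens
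for the band labelled $q$, with the two pairs of spokes interchanged.

So Theorem \ref{ribbonthm} applies to both bands.  Writing
$H_n(K(p,q)) \cong H_n(U) \oplus M$, we get
\[ H_n(K(p+2,q)) \cong H_n(U) \oplus M[2]\{-2n\} \cong H_n(K(p,q+2)) \]
for all $p$ and $q$.  This proves the theorem when $p \equiv r \pmod 2$.  If
$p+q$ is even, that congruence follows from $pq \equiv rs \pmod 2$.  If $p+q$ is
odd, it can be arranged by \eqref{symmetry}.
\end{proof}

We now recall what we need of the construction of $H_n$, from \cite{KR1} and,
for the equivariant theory, \cite{Kras2}.  Each complete resolution of a marked
diagram $D$ is assigned a tensor product of matrix factorizations, one for each
arc and each wide edge.  The homologies of these products form the equivariant
complex of $D$.  The variable $x_i$ at each mark acts on this complex, and
$x_i^n = a$.

Choose a mark $x$, and let $C(D)$ be the equivariant complex tensored over
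$\C[x]$ with
\[ \Lambda = \C[x], \qquad \C[x]/(x^n), \qquad \text{or} \qquad \C[x]/(x). \]
Its homology $H(D)$ is respectively the equivariant, unreduced or reduced
homology.  In the last case there is an overall shift $\{n-1\}$, which does not
affect the theorems and which we omit.  Thus $H(U) = \Lambda\{1-n\}$ in every
case.

\medskip
\noindent\emph{Crossings.}
Let $D_+$, $D_-$, $D_0$, $D_\times$ agree outside a disc, in which they have
respectively a crossing, the opposite crossing, the oriented smoothing, and a
wide edge.  Mark the outgoing ends $x = x_1$ and $y = x_2$, and the incoming
ends $x_3$ and $x_4$, so that the arcs of the smoothing run from $x_4$ to $x_1$
and from $x_3$ to $x_2$.  The complexes of $D_\pm$ are defined as cones
\begin{equation}\label{cones}
\begin{aligned}
C(D_+) &= \bigl(\, C(D_0)\{1-n\} \xrightarrow{\ \chi_0\ }
           C(D_\times)[1]\{-n\} \,\bigr), \\
C(D_-) &= \bigl(\, C(D_\times)[-1]\{n\} \xrightarrow{\ \chi_1\ }
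           C(D_0)\{n-1\} \,\bigr).
\end{aligned}
\end{equation}
The maps $\chi_0$ and $\chi_1$ commute with the marks, and both of their
composites are multiplication by $x_1-x_3$ \cite[Section 2]{Kras2}.  Since
$x_3 = x_2$ on $C(D_0)$,
\begin{equation}\label{composite}
\chi_1\chi_0 = x-y.
\end{equation}

\medskip
\noindent\emph{The wide edge.}
Put $\sigma = x_1+x_2$, $\pi = x_1x_2$, $\sigma' = x_3+x_4$, $\pi' = x_3x_4$,
and write $w(x_1)+w(x_2) = G(\sigma,\pi)$.  Let $(b,c)$ denote the rank one
factorization with differentials $b$ and $c$.  Up to a shift, the wide edge is
assigned $(u_1,\sigma-\sigma') \otimes (u_2,\pi-\pi')$, where
\[ u_1 = \frac{G(\sigma,\pi)-G(\sigma',\pi)}{\sigma-\sigma'}, \qquad
   u_2 = \frac{G(\sigma',\pi)-G(\sigma',\pi')}{\pi-\pi'}. \]

\medskip
\noindent\emph{Invariance.}
For a link diagram $D$, the bigraded $\Lambda[y]$-module $H(D)$ depends only on
the link and on the components carrying $x$ and $y$.  This is Reidemeister
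invariance together with the usual basepoint argument \cite[Section 3.4]{Ras1},
which is the same in all three theories.  Namely, on $S^2$ the moves can be
chosen to avoid $x$, and $y$ can be slid out of their way, because the reversed
map $\chi_i$ is a null-homotopy of $x_1-x_3 = x_4-x_2$ on either cone in
\eqref{cones}.  So if $D_0$ represents the $2$-component unlink, with $x$ and
$y$ on different components, the crossingless diagram gives
\begin{equation}\label{unlink}
H(D_0) \cong B := \Lambda[y]/(x^n-y^n),
\end{equation}
where $1 \in B$ has homological degree $0$ and quantum degree $2-2n$.

\medskip
The only calculation we need is a standard relation on the wide edge.  Set
\[ h = \frac{x^n-y^n}{x-y} = x^{n-1} + x^{n-2}y + \cdots + y^{n-1}. \]

\begin{proposition}\label{wide}
Multiplication by $h$ is zero on $C(D_\times)$.  Consequently $\chi_0 h = 0$ and
$h\chi_1 = 0$.
\end{proposition}

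\begin{proof}
On $(b,c)$, and so on any tensor product containing it, multiplication by $b$ or
by $c$ is null-homotopic.  Hence $\sigma-\sigma'$, $\pi-\pi'$ and $u_2$ act as
zero on the chain groups of $C(D_\times)$.  Modulo the first two of these, $u_2$
is the partial derivative $G_\pi(\sigma,\pi)$.  The chain rule gives
$w'(x) = G_\sigma + yG_\pi$ and $w'(y) = G_\sigma + xG_\pi$, and subtracting
yields $G_\pi = -(n+1)h$.  The last claim follows because $\chi_0$ and $\chi_1$
commute with $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ribbonthm}]
Choose diagrams $D_+$ of $K_{p+2}$ and $D_-$ of $K_p$ which differ at one
half-twist of the band.  The two edges of the band are oppositely oriented, so
the oriented smoothing cuts the band.  Thus $D_0$ represents the unlink, with
$x$ and $y$ on different components, and \eqref{unlink} applies.  The maps
$\chi_0$ and $\chi_1$ induce
\[ B \xrightarrow{\ f\ } H(D_\times) \xrightarrow{\ g\ } B,
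\qquad gf = x-y, \quad fh = 0, \quad hg = 0, \]
by \eqref{composite} and Proposition \ref{wide}.

The ring $B$ is the quotient of $\Lambda[y]$ by the product $(x-y)h$.  Up to
sign both factors are monic in $y$, so neither is a zero divisor in
$\Lambda[y]$.  In $B$, therefore, each generates the annihilator of the other.
It follows that
\begin{gather*}
hB \subseteq \ker f \subseteq \ker gf = hB, \\
(x-y)B = \im gf \subseteq \im g \subseteq \ker h = (x-y)B,
\end{gather*}
so all these inclusions are equalities.  From $\ker f = \ker gf$ we get
$\im f \cap \ker g = 0$, and from $\im g = \im gf$ we get
$\im f + \ker g = H(D_\times)$.  Hence
\[ N := \ker g \cong \coker f. \]
Moreover $\ker f = hB$ and $\coker g = B/(x-y)B$ are free $\Lambda$-modules of
rank one, generated by $h$ in quantum degree $0$ and by $1$ in quantum degree
$2-2n$.  So $(\ker f)\{1-n\}$ and $(\coker g)\{n-1\}$ are both isomorphic to
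$H(U)$, and the long exact sequences of the cones \eqref{cones} become
\begin{gather}
0 \to N[1]\{-n\} \to H(D_+) \to H(U) \to 0, \label{plus} \\
0 \to H(U) \to H(D_-) \to N[-1]\{n\} \to 0. \label{minus}
\end{gather}

Sequence \eqref{plus} splits because $H(U)$ is free over $\Lambda$.  To split
\eqref{minus}, consider the map $C(D_-) \to C(D_0)$ which is zero on
$C(D_\times)$ and is multiplication by $h$ on $C(D_0)$.  It is a chain map
because $h\chi_1 = 0$.  On homology it sends the generator of
$H(U) \subseteq H(D_-)$ to $h \in B$.  Follow it by taking the coefficient of
$y^{n-1}$ in the $\Lambda$-basis $1,y,\ldots,y^{n-1}$ of $B$, which sends $h$ to
$1$.  The composite is a homogeneous $\Lambda$-linear retraction of $H(D_-)$
onto $H(U)$.  We conclude that
\[ H(K_{p+2}) \cong H(U) \oplus N[1]\{-n\}, \qquad
   H(K_p) \cong H(U) \oplus N[-1]\{n\}. \]
The second summands differ by the shift $[2]\{-2n\}$.  Since $p$ was arbitrary
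and the complement of $H(U)$ is unique up to isomorphism, the theorem follows.
\end{proof}

\section{Extension of results}\label{extension}

The proof above made no use of sliceness, and one of the two components may in
fact be knotted.  For Khovanov homology with coefficients in $\Z/2$, the
following is a special case of a theorem of Wang \cite{Wang1}.

\begin{theorem}
Let $K_p$ be obtained by joining a knot $J$ to a split unknot along any band,
and adding $p$ half-twists to the band.  Orient $K_p$ compatibly with $J$.  Then
$H_n(K_p) \cong H_n(J) \oplus M_p$, where $M_{p+2} \cong M_p[2]\{-2n\}$.
\end{theorem}

\begin{proof}
We may suppose that $x$ lies on $J$, since interchanging $x$ and $y$ only
changes the sign in \eqref{composite}.  Then
$H(D_0) \cong (H(J) \otimes_\Lambda B)\{n-1\}$.  As $hB$ and $(x-y)B$ are direct
summands of $B$ over $\Lambda$, the kernel of each of $h$ and $x-y$ on $H(D_0)$
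is still the image of the other.  We obtain \eqref{plus} and \eqref{minus} with
$H(J)$ in place of $H(U)$, and \eqref{minus} splits as before.  Since
$\chi_0 h = 0$, multiplication by $h$ into the first term of the cone is a chain
map $C(D_0) \to C(D_+)$.  The induced map on $H(J) \otimes 1$ splits
\eqref{plus}.
\end{proof}

Finally, the number of bands is immaterial.  The next statement includes Lobb's
result on knots built from ribbon tangles \cite[Section 3]{L}.

\begin{theorem}
Let $K(p_1,\ldots,p_m)$ be a family of knots with $p_i$ half-twists in the $i$th
of $m$ bands.  Suppose that cutting any one band always gives the $2$-component
unlink.  Then $H_n$ and $\ol{H}$ of $K(p_1,\ldots,p_m)$ depend only on
$p_1+\cdots+p_m$ and on the parity of each $p_i$.
\end{theorem}

\begin{proof}
By Theorem \ref{ribbonthm}, Corollary \ref{ribboncor} and cancellation, the
effect on homology of increasing $p_i$ by $2$ does not depend on $i$.  Two
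tuples with the same sum and the same parities are related by repeatedly
transferring $2$ from one entry to another.
\end{proof}

\end{document}
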